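\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
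\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the transfer of Eulerianity]
{A short proof of the transfer of Eulerianity for Fourier--Jacobi coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi proved that if one
Fourier--Jacobi coefficient attached to an orbit in the Whittaker support of
an automorphic form is Eulerian, then so are all the others. We prove this
theorem in full from $\mathfrak{sl}_2$-theory and Fourier series on compact
tori. The main point is to keep lowest weight vectors out of the domain of
integration until their weight reaches two. This removes the reduction
algorithm and the deformation of quasi-Fourier coefficients on which the
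original proof rests.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Fourier coefficients of a normalized Hecke eigenform are multiplicative.
In adelic terms, its Whittaker coefficient is a product of local functions.
For generic characters on quasi-split groups, such factorizations come from
the uniqueness of local Whittaker models \cite{Sha}. For coefficients attached
to smaller nilpotent orbits, local uniqueness is often unavailable. The main
theorem of \cite{Euler} says that, for a maximal orbit, it is enough to factor
one coefficient of one's choice. To state it we need some terminology.

Let $\bfG$ be a reductive group over a number field $\K$ with adele ring $\A$.
Put $G=\bfG(\A)$ and $\Gamma=\bfG(\K)$, and let $\fg$ be the Lie algebra of
$\bfG$ over $\K$. A function $F$ on $G$ is \emph{Eulerian} if
$F(g)=\prod_\nu F_\nu(g_\nu)$ for some functions $F_\nu$ on the local groups
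$\bfG(\K_\nu)$. Fix a non-trivial unitary character $\chi$ of
$\K\backslash\A$ and an automorphic form $\eta$ on $G$. If $\fa$ is the Lie
algebra of a unipotent $\K$-subgroup and $\varphi\in\fg^*$ vanishes on
$[\fa,\fa]$, set
\begin{equation}\label{eq:period}
 \eta_{\fa,\varphi}(g)=\int_{\exp\fa\backslash\exp\fa(\A)}
 \eta(ng)\,\chi(\varphi(\log n))^{-1}\,dn .
\end{equation}
Here $\fa(\A)=\fa\otimes_\K\A$, and all compact quotients have volume one.

A \emph{Whittaker pair} $(S,\varphi)\in\fg\times\fg^*$ consists of an element
$S$ with $\ad S$ diagonalizable over $\Q$ and a functional $\varphi$ of
$S$-weight $-2$. For an $\ad S$-stable space $V$, we write $V^S_\lambda$ for
the part of weight $\lambda$, and $V^S_{\geq\lambda}$, $V^S_{>\lambda}$, etc.\
for the corresponding sums. Let $\fn_{S,\varphi}$ be the radical of the form
$\omega(X,Y)=\varphi([X,Y])$ on $\fg^S_{\geq1}$. Taking $\fa=\fn_{S,\varphi}$
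in \eqref{eq:period} gives the \emph{Fourier coefficient}
$\cF_{S,\varphi}[\eta]$. Taking for $\fa$ a maximal isotropic subspace
$\fri\subset\fg^S_{\geq1}$ gives a \emph{Fourier--Jacobi coefficient}
$\cF^I_{S,\varphi}[\eta]$, where $I=\exp\fri(\A)$.

The pair is \emph{neutral} if it comes from an $\mathfrak{sl}_2$-triple. The
\emph{wave-front set} $\WO(\eta)$ consists of the orbits $\Gamma\varphi$ with
$\cF_{h,\varphi}[\eta]\neq0$ for a neutral pair $(h,\varphi)$. Its maximal
elements, for the order recalled in Definition~\ref{def:order}, make up the
\emph{Whittaker support} $\WS(\eta)$. The following is \cite[Theorem~A]{Euler}.

\begin{maintheorem}[Transfer of Eulerianity, \S\ref{sec:transfer}]\label{thm:A}
Let $(S,\varphi)$ and $(H,\psi)$ be Whittaker pairs whose functionals lie in
one and the same orbit of $\WS(\eta)$. If some Fourier--Jacobi coefficient
$\cF^I_{S,\varphi}[\eta]$ is Eulerian, then so is every Fourier--Jacobi
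coefficient $\cF^{I'}_{H,\psi}[\eta]$.
\end{maintheorem}

In \cite{Euler} this is deduced from integral formulas imported from
\cite{Red}, and the work lies in those formulas. They are obtained by moving
$S$ along a line, as in \cite{GGS17,GGS21}. Whenever a vector centralizing
$\varphi$ reaches weight $1$, it enters the domain of integration and one
expands along it. The unwanted terms have characters $\varphi+\varphi'$ with
$\varphi'$ of weight $-1$, so they do not belong to Whittaker pairs, and the
hypothesis on $\WS(\eta)$ does not apply to them directly. The theory is
therefore extended to Whittaker triples and their quasi-Fourier coefficients.
A second algorithm deforms these until they are expressed through higher
orbits, and the whole process is shown to terminate.

We avoid creating these terms. We use a smaller domain of integration, which
a vector centralizing $\varphi$ enters only when it reaches weight $2$. At
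weight $1$ there is then only a change of Lagrangian, which is invertible. At
weight $2$ there is a Fourier expansion, but all its characters are
homogeneous of weight $-2$, and all except $\varphi$ lie in larger orbits.
Their terms vanish by the next statement, which has no maximality hypothesis
and follows from the same expansion.

\begin{maintheorem}[Detection of orbits, \S\ref{sec:detect}]\label{thm:B}
Let $(S,\varphi)$ be a Whittaker pair. If
$\eta_{\fg^S_{\geq2},\varphi}\neq0$, then $\Gamma\varphi\in\WO(\eta)$.
\end{maintheorem}

Thus the proof needs no recursion over orbits and no dominance relation
between pairs. Inhomogeneous characters occur in one paragraph of the proof of
Theorem~\ref{thm:B}, and they are never deformed. No result of
\cite{Euler,Red,GGS17,GGS21} is assumed.

\begin{remark}
What is new here is the choice of subalgebras in Definition~\ref{def:reduced}
and the resulting Lemma~\ref{lem:wall}. The other tools are known. The line
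$h+tZ$ and the two Lagrangians attached to each of its points come from
\cite{GGS17}. Formula \eqref{eq:exchange} is Weil's intertwining integral
\cite{Weil}, or the root exchange of \cite[Lemma~7.1]{GRS}. The fact that
elements of the centralizer commute with the exchange maps is exploited in
\cite{GGS21}. Conjugation into a Slodowy slice goes back to \cite{Kos}; see
also \cite{GG}. Following only homogeneous characters while a grading moves
is in the spirit of the $p$-adic descent and recovery method of \cite{DeB}.
Theorem~\ref{thm:B} is a variant of \cite[Theorem~C]{GGS17}, which draws the
same conclusion from the stronger assumption $\cF_{S,\varphi}[\eta]\neq0$.
\end{remark}

In \S\ref{sec:prel} we collect elementary facts on $\mathfrak{sl}_2$-triples,
Fourier series and Eulerian functions. Both theorems are proved in
\S\ref{sec:general}, and \S\ref{sec:example} illustrates the construction for
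$\SL_3$. The hidden symmetry theorem of \cite{Euler} and the applications
given there are not treated.

\section{Preliminaries}\label{sec:prel}

Only $\ad S$ matters in the definitions above, and all weight spaces of
non-zero weight lie in $[\fg,\fg]$. We therefore replace $\fg$ by $[\fg,\fg]$
and identify $\fg^*$ with $\fg$ by the Killing form $\langle\ ,\ \rangle$. A
Whittaker pair is now a pair $(S,f)$ with $f\in\fg^S_{-2}$, and
$\omega(X,Y)=\langle f,[X,Y]\rangle$. The neutral pairs are the pairs $(h,f)$
that extend to an $\mathfrak{sl}_2$-triple $(e,h,f)$, where we allow the
triple $(0,0,0)$.

We use the classical theorems of Jacobson, Morozov and Kostant
\cite[Ch.~VIII, \S11]{Bou}. Every nilpotent $f$ belongs to a triple. Every
$h\in[f,\fg]$ with $[h,f]=-2f$ belongs to a triple $(e,h,f)$. Two triples with
the same $f$ are conjugate under $\Gamma$.

\begin{lemma}[{cf.\ \cite[Lemma~3.0.2]{GGS17}}]\label{lem:triple}
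For every Whittaker pair $(S,f)$ there is a triple $(e,h,f)$ that commutes
with $Z=S-h$.
\end{lemma}

\begin{proof}
Take any triple $(e',h',f)$, and let $h$ be the component of $h'$ of
$S$-weight $0$. Then $h\in[f,\fg]$ and $[h,f]=-2f$, so there is a triple
$(e'',h,f)$. Let $e$ be the component of $e''$ of $S$-weight $2$. Then
$(e,h,f)$ is a triple on which $\ad S$ and $\ad h$ agree.
\end{proof}

We call such a triple \emph{adapted} to $S$. The operators $\ad h$ and $\ad Z$
are then simultaneously diagonalizable over $\Q$, and they preserve
\[
 \fw=[e,\fg],\qquad \fz=\ker(\ad f),\qquad \fs=\ker(\ad e).
\]
The representation theory of $\mathfrak{sl}_2$ and the invariance of the
Killing form give
\begin{equation}\label{eq:sl2}
 \fg=\fw\oplus\fz=[f,\fg]\oplus\fs,\qquad \fs=\fw^\perp,\qquad
 \langle f,\fz\rangle=0 .
\end{equation}
The $h$-weights are integers. They are $\leq0$ on $\fz$ and $\geq0$ on $\fs$.

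\begin{definition}[{\cite[\S1.1]{Red}}]\label{def:order}
Write $f'\succ f$ if $f'\notin\Gamma f$ and there exist Whittaker pairs
$(S,f)$, $(S,f')$ and a parabolic $\K$-subalgebra such that $S$ and $f$ lie in
a Levi factor and $f'-f$ lies in the nilradical. This relation generates the
order on nilpotent $\Gamma$-orbits that is used to define $\WS(\eta)$.
\end{definition}

\begin{lemma}\label{lem:larger}
Let $(e,h,f)$ be adapted to $S$ and let $0\neq y\in\fs^S_{-2}$. Then
$f+y\succ f$.
\end{lemma}

\begin{proof}
The $h$-weights of $y$ are $\geq0$, so its $Z$-weights are negative. The
parabolic subalgebra $\fg^Z_0\oplus\fg^Z_{<0}$ therefore has the required
properties. To see that $f+y\notin\Gamma f$, extend scalars to $\C$. The
submanifolds $\bfG(\C)f$ and $f+\fs$ have tangent spaces $[f,\fg]$ and $\fs$
at $f$, so $f$ is an isolated point of their intersection. The points
$\exp(\tau\ad Z)(f+y)$ lie in $f+\fs$, differ from $f$, and tend to $f$ as
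$\tau\to+\infty$. Hence $f+y\notin\bfG(\C)f$.
\end{proof}

Next we record the formal properties of \eqref{eq:period}. The function
$\eta_{\fa,x}$ transforms on the left under $\exp\fa(\A)$ by the character
$\chi(\langle x,\log n\rangle)$. Like $\eta$, it is \emph{smooth}, meaning
$C^\infty$ in the archimedean variables and right invariant under an open
compact subgroup of $\bfG(\A_{\mathrm{fin}})$. A change of variables gives
\begin{equation}\label{eq:conj}
 \eta_{\Ad(\gamma)\fa,\Ad(\gamma)x}(\gamma g)=\eta_{\fa,x}(g),
 \qquad\gamma\in\Gamma .
\end{equation}
Now let $\fa\subset\fb$ be subalgebras of $\fg^S_{\geq1}$ with
$[\fb,\fb]\subset\fa$ and $\langle x,[\fb,\fb]\rangle=0$, and let $\fc$ be a
vector space complement of $\fa$ in $\fb$. The function
$n\mapsto\chi(\langle x,\log n\rangle)^{-1}\eta_{\fa,x}(ng)$ on $\exp\fb(\A)$
descends to the compact abelian group $(\fb/\fa)\backslash(\fb/\fa)(\A)$,
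whose dual is $\fa^\perp/\fb^\perp$. Its mean value and its Fourier series at
the identity are
\begin{align}
 \eta_{\fb,x}(g)&=\int_{\fc\backslash\fc(\A)}
   \eta_{\fa,x}(\exp(X)g)\,\chi(\langle x,X\rangle)^{-1}\,dX,\label{eq:mean}\\
 \eta_{\fa,x}(g)&=\sum_{y\in\fa^\perp/\fb^\perp}\eta_{\fb,x+y}(g).
   \label{eq:series}
\end{align}
For $g$ in a compact set, these functions factor through a fixed real torus
and have uniformly bounded derivatives of each order. So the series of
absolute values in \eqref{eq:series} converges locally uniformly in $g$.
By \eqref{eq:mean}, $\eta_{\fb,x}\neq0$ implies $\eta_{\fa,x}\neq0$.

\begin{lemma}\label{lem:euler}
Let $F,F'$ be smooth functions on $G$ and let $\fc\subset\fg^S_{\geq1}$ be a
subspace. Suppose that $F'(g)=\int_{\fc(\A)}F(\exp(X)g)\,dX$ for all $g$, with
absolute convergence. If $F$ is Eulerian, then so is $F'$.
\end{lemma}

\begin{proof}
We claim that a smooth $F$ is Eulerian if and only if, for every place $\nu$,
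the product $F(g)F(g')$ is unchanged when $g_\nu$ and $g'_\nu$ are swapped.
Necessity is clear. For sufficiency we may assume that $F(g')=1$ for some
$g'$. Let $F_\nu(u)$ be the value of $F$ at the point obtained from $g'$ by
putting $u$ in place of $g'_\nu$. By the swapping rule, replacing $g_\nu$ by
$g'_\nu$ in $F(g)$ extracts the factor $F_\nu(g_\nu)$. Do this at a large
finite set of places, depending on $g$. By smoothness, the remaining value of
$F$ and all the remaining $F_\nu(g_\nu)$ equal $1$. This proves the claim.

Now write $F'(g)F'(g')$ as an integral over $(X,X')\in\fc(\A)^2$. Swapping
$X_\nu$ and $X'_\nu$ preserves the measure, so the rule for $F$ implies the
rule for $F'$.
\end{proof}

\section{General results}\label{sec:general}

Throughout this section $(S,f)$ is a Whittaker pair and $(e,h,f)$ is an
adapted triple. We omit the superscript $S$ from weight spaces. Maximality of
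$\Gamma f$ is not assumed until \S\ref{sec:transfer}.

\subsection{Reduced coefficients}\label{sec:reduced}

The radical of $\omega$ on $\fg$ is $\fz$. Hence $\omega$ is non-degenerate on
$\fw$, where it pairs $\fw_\lambda$ with $\fw_{2-\lambda}$. It follows that
$\fg_{\geq1}$ is the direct sum of the symplectic space $\fw_1$ and the
radical $\fn_{S,f}=\fg_{>1}\oplus\fz_1$. So the maximal isotropic subspaces of
$\fg_{\geq1}$ are exactly the spaces
\[
 \fri(\fl)=\fl\oplus\fw_{>1}\oplus\fz_{\geq1},
 \qquad \fl\subset\fw_1\text{ Lagrangian},
\]
and the Fourier--Jacobi coefficients of the pair are the functions
$\cF^\fl=\eta_{\fri(\fl),f}$.

\begin{definition}\label{def:reduced}
The \emph{reduced coefficient} attached to $\fl$ is
$\cM^\fl=\eta_{\fm(\fl),f}$, where
\[
 \fm(\fl)=\fl\oplus\fw_{>1}\oplus\fz_{\geq2}.
\]
\end{definition}

We have $\fg_{\geq2}\subset\fm(\fl)\subset\fri(\fl)\subset\fg_{\geq1}$. Since
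$[\fg_{\geq1},\fg_{\geq1}]\subset\fg_{\geq2}$, every subspace between
$\fg_{\geq2}$ and $\fg_{\geq1}$ is a subalgebra, and \eqref{eq:mean} and
\eqref{eq:series} apply with $x=f$ to any two nested isotropic ones.

\begin{lemma}\label{lem:lagr}
Each of the following properties holds either for all Lagrangians
$\fl\subset\fw_1$ or for none:
\begin{enumerate}
\item[\textup{(a)}] $\cM^\fl$ is non-zero;
\item[\textup{(b)}] $\cM^\fl$ is Eulerian;
\item[\textup{(c)}] $\cM^\fl$ is left invariant under $\exp\fz_{\geq1}(\A)$.
\end{enumerate}
If \textup{(c)} holds, then $\cM^\fl=\cF^\fl$.
\end{lemma}

\begin{proof}
For $X,Y\in\fg_{\geq1}(\A)$ we have $\exp(X)\exp(Y)=n\exp(X+Y)$ with
$\log n\in\frac12[X,Y]+\fg_{\geq3}(\A)$. Hence
\begin{equation}\label{eq:commute}
 \cM^\fl(\exp(X)\exp(Y)g)=\cM^\fl(\exp(X+Y)g)
 \qquad\text{if }\omega(X,Y)=0 .
\end{equation}

Let $\fl'$ be another Lagrangian. Write $\fl'=(\fl\cap\fl')\oplus\fc$ and put
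$\fa=\fm(\fl)\cap\fm(\fl')$. The map $X\mapsto\omega(X,\cdot)$ identifies
$\fc$ with the dual of $\fl/(\fl\cap\fl')=\fm(\fl)/\fa$. For $X\in\fc$, the
element $\exp(X)\in\Gamma$ normalizes $\fm(\fl)$, and $\Ad(\exp(-X))f$ defines
the functional $\langle f,\cdot\rangle+\omega(X,\cdot)$ on $\fm(\fl)$. So
\eqref{eq:series} and \eqref{eq:conj} give
\[
 \eta_{\fa,f}(g)=\sum_{X\in\fc}\cM^\fl(\exp(X)g).
\]
Insert this into \eqref{eq:mean} for $\fm(\fl')=\fa\oplus\fc$. Since $\fc$ is
isotropic and $\langle f,\fc\rangle=0$, we can use \eqref{eq:commute} to
combine the sum and the integral:
\begin{equation}\label{eq:exchange}
 \cM^{\fl'}(g)=\int_{\fc(\A)}\cM^\fl(\exp(X)g)\,dX .
\end{equation}
This integral converges absolutely, because the series of absolute values
converges locally uniformly and $\fc\backslash\fc(\A)$ is compact.

By \eqref{eq:exchange}, vanishing passes from $\fl$ to $\fl'$, and so does (b)
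by Lemma~\ref{lem:euler}. So does (c), because \eqref{eq:commute} lets us move
$\exp(Y)$ to the left of $\exp(X)$ whenever $Y\in\fz_{\geq1}(\A)$. The last
assertion is \eqref{eq:mean} for $\fm(\fl)\subset\fri(\fl)$, with a complement
chosen in $\fz_{\geq1}$, together with $\langle f,\fz\rangle=0$.
\end{proof}

\subsection{Deformation of the grading}

For rational $t\geq0$ put $S_t=h+tZ$, so that $S_0=h$ and $S_1=S$. Our triple
is adapted to every $S_t$, and \S\ref{sec:reduced} applies to each pair
$(S_t,f)$ with the same $\fw$, $\fz$ and $\fs$. We write $V^t_\lambda$ for
$V^{S_t}_\lambda$, and speak of (a), (b) or (c) holding \emph{at $t$}. As the
$h$-weights on $\fz$ are $\leq0$, we have
\begin{equation}\label{eq:positive}
 \fz^t_{>0}\subset\fg^Z_{>0}.
\end{equation}

Call $t\geq0$ \emph{critical} if $t\in\{0,1\}$, or if some joint eigenvector
of $\ad h$ and $\ad Z$ with non-zero $Z$-weight has $S_t$-weight $1$ or $2$.
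There are finitely many critical values.

The form $\omega$ pairs opposite $Z$-weights. So $\fw^t_1\cap\fg^Z_0$, which
does not depend on $t$, is symplectic. Fix a Lagrangian $\fl^\circ$ in it.
Then
\[
 \fl_t^+=\fl^\circ\oplus(\fw^t_1\cap\fg^Z_{>0}),\qquad
 \fl_t^-=\fl^\circ\oplus(\fw^t_1\cap\fg^Z_{<0})
\]
are Lagrangians in $\fw^t_1$. Let $\fm_t^\pm$ and $\cM_t^\pm$ be the
corresponding subalgebras and reduced coefficients for the pair $(S_t,f)$.

\begin{lemma}\label{lem:wall}
Let $s<t$ be consecutive critical values. Then
\begin{equation}\label{eq:wall}
 \cM_s^+=\cM_t^-+\sum_{0\neq y\in\fs^t_{-2}}\eta_{\fm_t^-,f+y}\,.
\end{equation}
Moreover, $\cM_t^-\neq0$ implies $\cM_s^+\neq0$.
\end{lemma}

\begin{proof}
No weight crosses $1$ or $2$ strictly between $s$ and $t$. So a joint
eigenvector of positive $Z$-weight has $S_s$-weight $\geq1$ exactly when it
has $S_t$-weight $>1$, and likewise with $2$ in place of $1$. One of negative
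$Z$-weight has $S_s$-weight $>1$ exactly when it has $S_t$-weight $\geq1$.
Together with \eqref{eq:positive}, this gives
\[
 \fl_s^+\oplus\fw^s_{>1}=\fl_t^-\oplus\fw^t_{>1},\qquad
 \fz^s_{\geq2}=\fz^t_{>2},
\]
and therefore
\begin{equation}\label{eq:nested}
 \fm_s^+=\fl_t^-\oplus\fw^t_{>1}\oplus\fz^t_{>2},\qquad
 \fm_t^-=\fm_s^+\oplus\fz^t_2 .
\end{equation}
By \eqref{eq:positive} again,
$[\fl_t^-,\fl_t^-]\subset\fg^t_2\cap\fg^Z_{\leq0}\subset\fw^t_2$. Hence
\[
 [\fm_t^-,\fm_t^-]\subset\fw^t_2\oplus\fg^t_{>2}\subset\fm_s^+,
\]
and we may take $\fa=\fm_s^+$ and $\fb=\fm_t^-$ in \eqref{eq:mean} and
\eqref{eq:series}. The first gives the last assertion of the lemma. By
\eqref{eq:sl2} and \eqref{eq:nested}, the space $\fs^t_{-2}$ is orthogonal to
$\fm_s^+$ and pairs perfectly with $\fz^t_2$. It therefore represents
$\fa^\perp/\fb^\perp$, and \eqref{eq:series} becomes \eqref{eq:wall}.
\end{proof}

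\subsection{Detection of orbits}\label{sec:detect}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\eta_{\fg_{\geq2},f}\neq0$. Choose a Lagrangian
$\fl\subset\fw_1$ and put $\fri=\fri(\fl)$. By \eqref{eq:series}, there is
$x\in\fg_{>-2}$ with $\eta_{\fri,f+x}\neq0$. We may arrange that $x\in\fs$.
Indeed, let $\lambda>-2$ be the least weight for which $x_\lambda\notin\fs$.
By \eqref{eq:sl2}, there is $X\in\fg_{\lambda+2}$ with
$x_\lambda+[X,f]\in\fs$. Applying $\Ad(\exp X)$ to $f+x$ adds $[X,f]$ and
terms of weight $>\lambda$. It preserves $\fri$, since
$[X,\fri]\subset\fg_{>1}\subset\fri$, and so by \eqref{eq:conj} the
coefficient stays non-zero. After finitely many such steps $x\in\fs_{>-2}$.
Now $x$ is orthogonal to both $\fw$ and $\fg_{\geq2}$, hence to $\fm(\fl)$.
Thus $\cM^\fl=\eta_{\fm(\fl),f+x}$, which is non-zero by \eqref{eq:mean}.

We have shown that (a) holds at $t=1$. By Lemmas~\ref{lem:lagr} and
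\ref{lem:wall}, it passes from each critical value to the preceding one, so
it holds at $t=0$. By \eqref{eq:mean}, $\eta_{\fg^h_{\geq2},f}\neq0$. This
function is the neutral coefficient $\cF_{h,f}[\eta]$, because
$\fn_{h,f}=\fg^h_{>1}\oplus\fz^h_1=\fg^h_{\geq2}$.
\end{proof}

\subsection{Transfer of Eulerianity}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume that $\Gamma f\in\WS(\eta)$, and let $s<t$ be consecutive critical
values. Suppose that a term with $y\neq0$ in \eqref{eq:wall} is non-zero. Then
$\eta_{\fg^t_{\geq2},f+y}\neq0$ by \eqref{eq:mean}. Theorem~\ref{thm:B},
applied to the Whittaker pair $(S_t,f+y)$, gives $\Gamma(f+y)\in\WO(\eta)$.
This contradicts maximality, since $f+y\succ f$ by Lemma~\ref{lem:larger}.
Hence
\begin{equation}\label{eq:equal}
 \cM_s^+=\cM_t^- .
\end{equation}
By Lemma~\ref{lem:lagr}, property (b) therefore holds at all critical values
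or at none.

We claim that (c) holds at all critical values. Let $T$ be the largest one.
Every joint eigenvector in $\fz\cap\fg^Z_{>0}$ attains weight $2$ at some
critical value, so \eqref{eq:positive} gives $\fz^T_{\geq1}=\fz^T_{\geq2}$.
This space lies in $\fm_T^-$ and is orthogonal to $f$, so (c) holds at $T$.
For consecutive $s<t$ we have $\fz^s_{\geq1}\subset\fz^t_{\geq1}$ by
\eqref{eq:positive}, so (c) passes from $t$ to $s$ by \eqref{eq:equal} and
Lemma~\ref{lem:lagr}. This proves the claim.

In particular, at $t=0$ and at $t=1$ the reduced coefficients are the
Fourier--Jacobi coefficients. Consequently, if one Fourier--Jacobi coefficient
of $(S,f)$ or of $(h,f)$ is Eulerian, then all those of both pairs are.

The same holds for the second pair $(H,f')$ of the theorem and a neutral pair
$(h',f')$ coming from a triple adapted to $H$. Since $f'\in\Gamma f$, some
$\gamma\in\Gamma$ carries $(h,f)$ to $(h',f')$. By \eqref{eq:conj}, the
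Fourier--Jacobi coefficients of these two neutral pairs are left translates of
one another. Left translation preserves Eulerianity, and the theorem follows.
\end{proof}

\begin{remark}
We used only that $\eta$ is smooth and left $\Gamma$-invariant, so the proof
covers the automorphic functions of \cite{Euler,Red}. It also applies to a
finite central extension of $\bfG(\A)$ that splits over $\bfG(\K)$. There one
uses the canonical lifts of unipotent subgroups \cite[Appendix~I]{MW}, and
reads Eulerianity on the restricted product of the local covers.
\end{remark}

\section{An example}\label{sec:example}

Let $\bfG=\SL_3$, write $E_{ij}$ for the matrix units, and take
\[
 e=E_{12},\qquad h=\diag(1,-1,0),\qquad f=E_{21},\qquad
 Z=\tfrac13\diag(1,1,-2).
\]
The vectors $E_{12},E_{13},E_{32}\in\fw$ have $S_t$-weights $2$, $1+t$, $1-t$,
and $E_{23}\in\fz$ has weight $t-1$. The critical values are $0,1,2,3$.

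The Fourier--Jacobi subalgebra acquires $E_{23}$ at $t=2$. An expansion at
that point produces the characters $f+cE_{32}$ with $c\in\K$. For $c\neq0$
they mix the weights $-2$ and $-1$, and give quasi-Fourier coefficients. The
reduced subalgebra remains $\K E_{12}\oplus\K E_{13}$ for all $0<t<3$, and
acquires $E_{23}$ only at $S_3=\diag(2,0,-2)$. There $f+cE_{32}$ is
homogeneous, and the terms with $c\neq0$ in \eqref{eq:wall} are the generic
Whittaker coefficients. These vanish when $\Gamma f\in\WS(\eta)$.

\begin{thebibliography}{GGKPS22}

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[DeB02]{DeB}
S.~DeBacker, \emph{Homogeneity results for invariant distributions of a
reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35}
(2002), 391--422.

\bibitem[GG02]{GG}
W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math.
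Res. Not. (2002), no.~5, 243--255.

\bibitem[GRS11]{GRS}
D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic
representations of $\mathrm{GL}(n)$ to classical groups}, World Scientific,
2011.

\bibitem[GGS17]{GGS17}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate
Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256.

\bibitem[GGS21]{GGS21}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Whittaker supports for
representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021),
239--286.

\bibitem[GGKPS21]{Euler}
D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi,
\emph{Eulerianity of Fourier coefficients of automorphic forms}, Represent.
Theory \textbf{25} (2021), 481--507.

\bibitem[GGKPS22]{Red}
D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi,
\emph{A reduction principle for Fourier coefficients of automorphic forms},
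Math. Z. \textbf{300} (2022), 2679--2717; arXiv:1811.05966.

\bibitem[Kos78]{Kos}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent.
Math. \textbf{48} (1978), 101--184.

\bibitem[MW95]{MW}
C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and
Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Sha74]{Sha}
J.~A.~Shalika, \emph{The multiplicity one theorem for $\mathrm{GL}_n$}, Ann.
of Math. (2) \textbf{100} (1974), 171--193.

\bibitem[Wei64]{Weil}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math.
\textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
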